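\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\zz}{\overline{z}}
\newcommand{\id}{\mathbf 1}
\newcommand{\Ac}{A^{\mathrm c}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\data}{\mathcal D}
\newcommand{\std}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{context}{Fixed context}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Doubly non-commuting isometries: a short proof]{A short proof of the structure theorem for doubly non-commuting isometries}
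\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_1,\dotsc,V_n$ be isometries on a Hilbert space with $V_i^\ast V_j=\overline{z}_{ij}V_jV_i^\ast$ for $i\neq j$, where the $z_{ij}=\overline z_{ji}$ are unimodular constants. De Jeu and Pinto found a Wold decomposition for such tuples and classified them by representations of $2^n$ non-commutative tori. We give a short, self-contained proof. Its main point is that every non-zero reducing subspace meets one of the wandering subspaces, which is seen by choosing a maximal set of indices. The proof uses no Wold decomposition for a single isometry, no induction on $n$, and no limits of operators. The description of the irreducible tuples and the dilation theorem follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Fix $n\geq1$ and constants $z_{ij}\in\TT$, for distinct $i,j\in\{1,\dotsc,n\}$, with $z_{ji}=\zz_{ij}$. Isometries $V_1,\dotsc,V_n$ on a Hilbert space are called \emph{doubly non-commuting} when
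\begin{equation}\label{eq:rel}
V_i^\ast V_j=\zz_{ij}V_jV_i^\ast\qquad(i\neq j).
\end{equation}
De Jeu and Pinto \cite[Theorems~4.6 and~5.3]{dJP} determined their structure. Each set $A$ of indices gives a wandering subspace $W_A$, on which the $V_j$ with $j\notin A$ define a representation of a non-commutative torus. The tuple is a direct sum of $2^n$ explicit models built from these representations, any list of representations can occur, and the list is a complete unitary invariant. The purpose of this paper is to give a simpler proof of this theorem.

The substance of the theorem is that the space is the orthogonal sum of translates of the $W_A$. When all $z_{ij}$ equal $1$, this is due to S\l oci\'nski \cite{Sl} for $n=2$ and to Sarkar \cite{Sa} for general $n$. The earlier proofs that we have seen start from the structure theorem for one operator, and then combine $n$ applications of it in one of two ways. The first is to write the Wold projections of each $V_i$ as strong limits, multiply these, and identify the ranges of the resulting terms. This is the method of \cite{dJP}, \cite{Po}, and \cite[Section~3]{RSS2}. The second is induction on $n$, as in \cite{HRT,Sa} and in the work of Rakshit, Sarkar, and Suryawanshi \cite[Theorem~3.6]{RSS1}. The last of these is the shortest earlier proof for general $z_{ij}$ that we know of. Its inductive step decomposes a joint kernel, inserts the result into the formula obtained so far, and interchanges infinite intersections with infinite direct sums. Both methods are used in the recent paper \cite{LNS} on near-isometries; see \cite{SS} for an extension of \cite{RSS2} to product systems.

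We now describe the contents of the paper and the origin of its ingredients.

Section~\ref{sec:space} contains the new argument. We do not construct the decomposition in stages. Instead, we write down all its summands, observe that they are orthogonal, and show that the remainder $L$ is zero. If $L\neq\{0\}$, take a maximal $A$ such that $L\cap\bigcap_{i\in A}\ker V_i^\ast\neq\{0\}$. Maximality forces the other isometries to be unitary on this intersection. It therefore lies in $W_A$, to which $L$ is orthogonal. For $n=1$ this is essentially the textbook proof of the Wold decomposition (see \cite[Theorem~I.1.1]{SzN}), and the facts about joint kernels that enter are those of \cite[Lemmas~3.3 and~3.4]{RSS1}. We have not found the maximality argument itself in the literature on this problem. The summands are labelled by $(\NN_0\cup\{\infty\})^n$, a set that is familiar from the groupoid approach to Wiener--Hopf operators \cite{MR}.

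Section~\ref{sec:wold} turns the decomposition of the space into the Wold decomposition. The models are those of \cite{dJP}; irreducible ones already occur in \cite{Pr}. As in \cite[Section~2]{RSS1}, we express them through shifts and diagonal operators, so that a single identity gives all relations. Their wandering subspaces need not be computed, since Section~\ref{sec:space} identifies them.

The classification is then formal. It is given in Section~\ref{sec:class}, together with the irreducible case. For completeness, Section~\ref{sec:dil} derives the dilation theorem, in the same way as in \cite{dJP}. None of the cited results is assumed in our proofs.

The following is in force throughout.

\begin{context}
We write $I=\{1,\dotsc,n\}$, and $(V_1,\dotsc,V_n)$ is a tuple of isometries on a complex Hilbert space $H$ that satisfies \eqref{eq:rel}. All tuples have the same constants $z_{ij}$.
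\end{context}

Subspaces are closed, and Hilbert spaces may be zero or non-separable. We put $\NN_0=\{0,1,2,\dotsc\}$, and $\Ac=I\setminus A$ for $A\subseteq I$. For $k\in\NN_0^A$ we let $V^k=\prod_{a\in A}V_a^{k_a}$, with the factors in increasing order of $a$, and $\eps_i$ denotes the $i$-th unit multi-index. The set $\NN_0^\emptyset$ has one element, an empty product is the identity, and an empty intersection of subspaces is $H$. With these conventions, $A=\emptyset$ and $A=I$ need no separate treatment.

\section{Space decomposition}\label{sec:space}

In this section we show that the translates of the wandering subspaces form an orthogonal decomposition of $H$. For $A\subseteq I$, set
\[
K_A=\bigcap_{i\in A}\ker V_i^\ast .
\]
All the algebra that we need is in the next lemma, whose first part is from \cite[p.~2671]{JPS}.

\begin{lemma}\label{lem:alg}
We have $V_iV_j=z_{ij}V_jV_i$ for $i\neq j$. The subspace $K_A$ reduces $V_j$ for all $j\in\Ac$.
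\end{lemma}

\begin{proof}
By \eqref{eq:rel}, the isometries $X=V_iV_j$ and $Y=z_{ij}V_jV_i$ satisfy
\[
Y^\ast X=\zz_{ij}V_i^\ast(V_j^\ast V_i)V_j=V_i^\ast V_iV_j^\ast V_j=\id .
\]
Hence $(X-Y)^\ast(X-Y)=0$, so that $X=Y$. Taking adjoints, we see that $V_i^\ast$ commutes up to a scalar with $V_j^\ast$, as it does with $V_j$. Both operators therefore leave $\ker V_i^\ast$ invariant.
\end{proof}

Unimodular scalars do not affect the image of a subspace, so we can ignore them in the rest of this section.

\begin{definition}\label{def:W}
Let $A\subseteq I$. A subspace $M$ is \emph{of type $A$} if $M\subseteq K_A$ and $V_j(M)=M$ for all $j\in\Ac$. As in \cite[Definition~3.7]{dJP}, the \emph{$A$-wandering subspace} is
\[
W_A=\bigcap_{m\in\NN_0^{\Ac}}V^m(K_A).
\]
\end{definition}

\begin{lemma}\label{lem:largest}
$W_A$ is the largest subspace of type $A$.
\end{lemma}

\begin{proof}
If $M$ is of type $A$, then $M=V^m(M)\subseteq V^m(K_A)$ for all $m\in\NN_0^{\Ac}$, so $M\subseteq W_A$. Taking $m=0$ shows that $W_A\subseteq K_A$. Let $j\in\Ac$. Since $V_j$ is injective, $V_j(W_A)=\bigcap_mV^{m+\eps_j}(K_A)$. This equals $W_A$, because $V^{m+\eps_j}(K_A)=V^mV_j(K_A)\subseteq V^m(K_A)$.
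\end{proof}

\begin{theorem}[Space decomposition]\label{thm:space}
There is a Hilbert direct sum decomposition
\[
H=\bigoplus_{A\subseteq I}\ \bigoplus_{k\in\NN_0^A}V^k(W_A).
\]
\end{theorem}

\begin{proof}
Regard $k\in\NN_0^A$ as a point of $(\NN_0\cup\{\infty\})^n$ by setting $k_j=\infty$ for $j\in\Ac$. Every point arises from exactly one pair $(A,k)$, and we write $E_k=V^k(W_A)$. With $\infty\pm1=\infty$, we have
\begin{equation}\label{eq:shift}
V_i(E_k)=E_{k+\eps_i}\ \text{ for all }i,\qquad\qquad V_i^\ast(E_k)=\{0\}\ \text{ if }k_i=0 .
\end{equation}
Indeed, up to a scalar, $V_iV^k$ equals $V^{k+\eps_i}$ if $i\in A$, and equals $V^kV_i$ if $i\in\Ac$, in which case $V_i(W_A)=W_A$. If $k_i=0$, then $i\in A$ and $V_i^\ast V^k$ is a multiple of $V^kV_i^\ast$, which vanishes on $W_A$.

We first show that the $E_k$ are pairwise orthogonal. Let $k\neq l$, say with $p=k_i<l_i$. Then $p$ is finite, and \eqref{eq:shift} gives
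\[
E_k\subseteq V_i^p(\ker V_i^\ast),\qquad E_l\subseteq V_i^p(V_i(H)).
\]
These spaces are orthogonal, since $\ker V_i^\ast\perp V_i(H)$ and $V_i^p$ is an isometry.

Next, \eqref{eq:shift} shows that $V_i^\ast(E_k)$ is $\{0\}$ if $k_i=0$, and is $E_{k-\eps_i}$ otherwise. Hence $\bigoplus_kE_k$ reduces every $V_i$, and so does its orthogonal complement $L$.

Suppose that $L\neq\{0\}$. Since $K_\emptyset=H$ and $I$ is finite, we can choose $A\subseteq I$ maximal with the property that
\[
M=L\cap K_A\neq\{0\}.
\]
Let $j\in\Ac$. Both $L$ and $K_A$ reduce $V_j$, so $M$ does. By maximality,
\[
\ker(V_j|_M)^\ast=M\cap\ker V_j^\ast=L\cap K_{A\cup\{j\}}=\{0\},
\]
so the isometry $V_j|_M$ maps onto $M$. Thus $M$ is of type $A$, and $M\subseteq W_A$. But $W_A$ is one of the $E_k$, and $M\subseteq L$ is orthogonal to all of these. This contradiction shows that $L=\{0\}$.
\end{proof}

The theorem lets us recognise wandering subspaces without computing them.

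\begin{corollary}\label{cor:recognise}
For each $A\subseteq I$, let $M_A$ be a subspace of type $A$. If the spaces $V^k(M_A)$, for $A\subseteq I$ and $k\in\NN_0^A$, have dense span in $H$, then $M_A=W_A$ for all $A$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:largest}, $M_A\subseteq W_A$ for all $A$. A vector in $W_A\ominus M_A$ is then orthogonal to all the spanning spaces by Theorem~\ref{thm:space}, so it is zero.
\end{proof}

The decomposition according to types of actions, \cite[Theorem~3.4]{dJP}, is not needed below, but it can now be read off. Put $H_i^{\iso}=\bigoplus_{p\geq0}V_i^p(\ker V_i^\ast)$ and $H_i^{\uni}=\bigcap_{p\geq0}V_i^p(H)$, and recall that $V_i$ is \emph{pure} when $H_i^{\uni}=\{0\}$.

\begin{corollary}\label{cor:types}
The space $H_A=\bigoplus_{k\in\NN_0^A}V^k(W_A)$ reduces the tuple, and
\[
H_A=\bigcap_{i\in A}H_i^{\iso}\cap\bigcap_{j\in\Ac}H_j^{\uni}.
\]
A subspace $L$ that reduces the tuple lies in $H_A$ if and only if $V_i|_L$ is pure for all $i\in A$ and unitary for all $i\in\Ac$.
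\end{corollary}

\begin{proof}
By \eqref{eq:shift}, $H_A$ is reducing and $V_i^p(H)=\bigoplus_{k_i\geq p}E_k$. Hence $H_i^{\uni}=\bigoplus_{k_i=\infty}E_k$ and $H_i^{\iso}=\bigoplus_{k_i<\infty}E_k$, which gives the formula. The same argument for the restricted tuple gives $L=L_i^{\iso}\oplus L_i^{\uni}$, and clearly $L_i^{\iso}\subseteq H_i^{\iso}$ and $L_i^{\uni}\subseteq H_i^{\uni}$. So $L\subseteq H_i^{\iso}$ precisely when $L_i^{\uni}=\{0\}$, that is, when $V_i|_L$ is pure. Likewise, $L\subseteq H_i^{\uni}$ precisely when $L_i^{\iso}=\{0\}$, that is, when $V_i|_L$ is unitary.
\end{proof}

\begin{remark}
In \cite{RSS1}, the $z_{ij}$ are allowed to be unitary operators that commute with all of $V_1,\dotsc,V_n$. Such operators also commute with the adjoints, so they map each $V^m(K_A)$ and each $W_A$ onto itself, and can be ignored just as the scalars were. The proof of Theorem~\ref{thm:space} therefore gives \cite[Theorem~3.6]{RSS1} as well.
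\end{remark}

\section{Wold decomposition and examples}\label{sec:wold}

We now restore the scalars and describe the operators on the summands.

By \emph{$A$-data} we mean a Hilbert space $W$ together with unitary operators $U_j$ on $W$, for $j\in\Ac$, that satisfy \eqref{eq:rel} among themselves. For $j\in\Ac$ we have $V_j(W_A)=W_A$, and hence also $V_j^\ast(W_A)=W_A$. Thus $W_A$ and the restrictions $V_j|_{W_A}$ form $A$-data. These are the \emph{$A$-wandering data} of the tuple.

For $x\in W_A$ and $k\in\NN_0^A$, Lemma~\ref{lem:alg} gives
\begin{equation}\label{eq:action}
V_iV^kx=
\begin{cases}
\bigl(\prod_{a\in A,\,a<i}z_{ia}^{k_a}\bigr)\,V^{k+\eps_i}x&\text{if }i\in A,\\[3pt]
\bigl(\prod_{a\in A}z_{ia}^{k_a}\bigr)\,V^kV_ix&\text{if }i\in\Ac.
\end{cases}
\end{equation}
This dictates the model. Given any $A$-data $\data=(W,(U_j)_{j\in\Ac})$, the \emph{standard tuple} $\std_{\data}=(T_1,\dotsc,T_n)$ acts on $\ell^2(\NN_0^A)\otimes W$ by
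\begin{equation}\label{eq:model}
T_i(e_k\otimes x)=
\begin{cases}
\bigl(\prod_{a\in A,\,a<i}z_{ia}^{k_a}\bigr)\,e_{k+\eps_i}\otimes x&\text{if }i\in A,\\[3pt]
\bigl(\prod_{a\in A}z_{ia}^{k_a}\bigr)\,e_k\otimes U_ix&\text{if }i\in\Ac,
\end{cases}
\end{equation}
where $(e_k)$ is the canonical orthonormal basis.

\begin{proposition}\label{prop:model}\quad
\begin{enumerate}
\item Every standard tuple consists of doubly non-commuting isometries.
\item Let $A$-data $\data_A$ be given for every $A\subseteq I$. Then, for every $A$, the $A$-wandering data of $\bigoplus_{B\subseteq I}\std_{\data_B}$ are unitarily equivalent to $\data_A$, via $x\mapsto e_0\otimes x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On $\ell^2(\NN_0)$, let $Se_p=e_{p+1}$, and let $\Delta_we_p=w^pe_p$ for $w\in\TT$. Evaluation on the basis shows that
\begin{equation}\label{eq:SD}
S^\ast\Delta_w=w\Delta_wS^\ast .
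\end{equation}
Identify $\ell^2(\NN_0^A)$ with $\bigotimes_{a\in A}\ell^2(\NN_0)$. Let $\prec$ be the order on $I$ that lists first $A$ and then $\Ac$, each increasingly. Then $T_i$ is an elementary tensor. Its factor in position $a\in A$ is $\Delta_{z_{ia}}$, $S$, or $\id$, according as $a\prec i$, $a=i$, or $i\prec a$. Its factor on $W$ is $\id$ if $i\in A$, and $U_i$ if $i\in\Ac$. In particular, $T_i$ is an isometry.

The relations \eqref{eq:rel} for $(i,j)$ and for $(j,i)$ are adjoint to each other, so we may take $i\prec j$. We compare $T_i^\ast T_j$ and $T_jT_i^\ast$ factor by factor. If $i\in A$, then the factors of $T_i$ and $T_j$ in position $i$ are $S$ and $\Delta_{z_{ji}}$. If $i\in\Ac$, then their factors on $W$ are $U_i$ and $U_j$. In either case this position contributes the scalar $z_{ji}=\zz_{ij}$, by \eqref{eq:SD} or by hypothesis. In every other position, either both factors are diagonal or that of $T_i$ is $\id$, so the order is immaterial. Hence $T_i^\ast T_j=\zz_{ij}T_jT_i^\ast$.

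(2) Write $\data_A=(W,(U_j)_{j\in\Ac})$, and let $M_A=e_0\otimes W$ in the summand with index $A$. For $i\in A$ the operator $T_i^\ast$ annihilates $M_A$, and for $j\in\Ac$ the operator $T_j$ acts on it as $U_j$. So $M_A$ is of type $A$. Its translates $T^k(M_A)=e_k\otimes W$ have dense span in that summand. Now apply Corollary~\ref{cor:recognise} to the direct sum.
\end{proof}

\begin{theorem}[Wold decomposition]\label{thm:wold}
Let $\data_A$ be the $A$-wandering data of $(V_1,\dotsc,V_n)$. Then $(V_1,\dotsc,V_n)$ is unitarily equivalent to $\bigoplus_{A\subseteq I}\std_{\data_A}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:space}, and because each $V^k$ is an isometry, $e_k\otimes x\mapsto V^kx$ defines a unitary operator from $\bigoplus_A\ell^2(\NN_0^A)\otimes W_A$ onto $H$. It intertwines the two tuples by \eqref{eq:action} and \eqref{eq:model}.
\end{proof}

\begin{example}\label{ex:bilateral}
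Let $k$ range over $\ZZ^A$ in \eqref{eq:model}. This defines unitary operators on $\ell^2(\ZZ^A)\otimes W$. They satisfy \eqref{eq:rel} by the proof of Proposition~\ref{prop:model}(1), since \eqref{eq:SD} also holds on $\ell^2(\ZZ)$. For $A=I$ and $W=\CC$ we obtain $n$ such unitaries on $\ell^2(\ZZ^n)$. Discarding some of them shows that non-zero $A$-data exist for every $A$.
\end{example}

\section{Classification}\label{sec:class}

Let $\TT_A$ be the non-commutative torus of the indices in $\Ac$: the universal unital $\mathrm C^\ast$-algebra generated by unitaries $u_j$, for $j\in\Ac$, subject to \eqref{eq:rel}. In particular, $\TT_I=\CC$. By the universal property, $A$-data are the same as unital representations of $\TT_A$, with the same notion of unitary equivalence.

\begin{theorem}[Classification]\label{thm:class}
Passing to wandering data is a bijection from the unitary equivalence classes of $n$-tuples of doubly non-commuting isometries onto the lists $([\pi_A])_{A\subseteq I}$, where $[\pi_A]$ is a unitary equivalence class of unital representations of $\TT_A$. Its inverse is induced by $(\data_A)_{A\subseteq I}\mapsto\bigoplus_A\std_{\data_A}$.
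\end{theorem}

\begin{proof}
By Definition~\ref{def:W}, a unitary equivalence of tuples maps $W_A$ onto its counterpart, so it restricts to an equivalence of the $A$-wandering data. Conversely, if $\varphi$ is an equivalence between $A$-data $\data$ and $\data'$, then \eqref{eq:model} shows that $\id\otimes\varphi$ is one between $\std_{\data}$ and $\std_{\data'}$. Hence both maps are well defined on classes. They are mutually inverse by Proposition~\ref{prop:model} and Theorem~\ref{thm:wold}.
\end{proof}

The irreducible case, \cite[Theorem~5.4]{dJP}, requires no further analysis.

\begin{corollary}
A tuple on a non-zero space is irreducible if and only if exactly one $W_A$ is non-zero and the representation of $\TT_A$ on it is irreducible. Two such tuples are unitarily equivalent if and only if they have the same $A$ and equivalent representations of $\TT_A$.
\end{corollary}

\begin{proof}
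By \eqref{eq:model}, the bijection in Theorem~\ref{thm:class} respects direct sums and matches the zero tuple with the zero list. So a tuple is a sum of two non-zero tuples exactly when its list is a sum of two non-zero lists. This happens exactly when the list has two non-zero entries or a reducible entry. The last assertion is a case of Theorem~\ref{thm:class}.
\end{proof}

\section{Dilation theorem}\label{sec:dil}

Finally, the bilateral models of Example~\ref{ex:bilateral} yield \cite[Theorem~6.2]{dJP}.

\begin{theorem}[Dilation theorem]
There are a Hilbert space $\mathcal K\supseteq H$ and unitary operators $\mathcal U_1,\dotsc,\mathcal U_n$ on $\mathcal K$ that satisfy \eqref{eq:rel} and leave $H$ invariant, with $\mathcal U_i|_H=V_i$ and $P_H\mathcal U_i^\ast|_H=V_i^\ast$ for all $i$. Here $P_H$ is the orthogonal projection onto $H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:wold}, we may assume that the tuple is $\bigoplus_A\std_{\data_A}$. On $\mathcal K=\bigoplus_A\ell^2(\ZZ^A)\otimes W_A$, take the direct sum of the unitary tuples of Example~\ref{ex:bilateral}. These operators extend the $V_i$, being given by the same formula. The statement about adjoints holds for any extension.
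\end{proof}

\end{document}
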